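\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NE}{\mathtt{NE}}
\newcommand{\ISAW}{\mathtt{ISAW}}
\newcommand{\rt}{{\rightarrow}}
\newcommand{\lf}{{\leftarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title[Collapse of the interacting prudent walk]
{A short proof of the collapse transition\\ of the interacting prudent walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
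The interacting prudent self-avoiding walk (IPSAW) is a model of a planar
polymer that never steps towards a site it has visited and earns a reward
$\beta$ for each self-touching. P\'etr\'elis and Torri proved that its free
energy exists, agrees with that of the north-east model, and equals $\beta$
exactly when $\beta$ is at least some critical value
$\beta_c\in(0,\infty)$.

We give short and elementary proofs of these results. We cut the path at the
steps that enlarge its bounding box. The collapse then follows from two
inequalities and a geometric series, which give $\beta_c\le 8\log2$. The free
energy is identified by one further cutting argument, in which no path has to
be modified. For completeness we also reprove their result that the free
energy of the interacting self-avoiding walk always exceeds $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

A polymer in a poor solvent folds into a dense globule when the temperature is
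low. The natural lattice model of this effect is the \emph{interacting
self-avoiding walk} (ISAW), whose collapse transition is conjectural. Much
more is known about the \emph{interacting partially directed self-avoiding
walk} (IPDSAW), in which one of the four steps is forbidden; see
\cite{ZL68,BGW92,NP13,CNP16}.

Prudent paths form an intermediate family. They may use all four steps and
wind around the origin, but no step may point at a site visited earlier.
P\'etr\'elis and Torri \cite{PT18} proved that the corresponding polymer, the
IPSAW, has a collapse transition. Their argument reduces the model to
north-east paths through four successive path transformations, and then
studies north-east paths by means of two auxiliary random walks. The present
paper proves the same theorems by direct counting. The only outside result it
uses is Fekete's lemma.

\subsection*{Organization of the paper}
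Section~\ref{sec:model} contains the definitions and the statements, and
Section~\ref{sec:disc} relates the method to earlier work. In
Section~\ref{sec:layers} we split a prudent path into layers.
Section~\ref{sec:collapse} establishes the collapse, and Section~\ref{sec:free}
the existence and identification of the free energy. The ISAW is treated in
Section~\ref{sec:isaw}, which is independent of the other proofs.

\section{The interacting prudent self-avoiding walk}\label{sec:model}

\subsection{Description of the models}
A \emph{path} $w$ is a word in the steps $\rt,\lf,\up,\dn$, drawn in $\Z^2$
from the origin. We write $|w|$ for its length and $w_0,\dots,w_{|w|}$ for its
sites. It is \emph{prudent} if
\[
 w_i+k(w_{i+1}-w_i)\notin\{w_0,\dots,w_i\}
 \qquad\text{for all } 0\le i<|w| \text{ and all integers } k\ge1 .
\]
Two steps \emph{touch} if they are opposite sides of a unit square. For a
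self-avoiding path, this means that they are non-consecutive and that their
midpoints are at distance one. Let $H(w)$ be the number of such pairs, called
\emph{self-touchings}.

We recall the north-east paths of \cite[Section~4.2]{PT18}. A \emph{west-east
block} is a self-avoiding path with no $\lf$ step. It satisfies the \emph{exit
condition} if its endpoint is strictly higher than all its other sites.
Reflection in the diagonal $x=y$ defines \emph{south-north blocks} and their
exit condition. A prudent path is \emph{north-east} if it is a concatenation
of blocks of alternating types such that
\begin{itemize}
\item each block except the last satisfies the exit condition;
\item each block except the first starts with $\dn$ if it is west-east, and
with $\lf$ if it is south-north.
\end{itemize}

For $\beta\ge0$, let $Z_{\beta,L}$, $Z^{\NE}_{\beta,L}$ and
$Z^{\ISAW}_{\beta,L}$ be the sums of $e^{\beta H(w)}$ over the $L$-step paths
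that are, respectively, prudent, north-east and self-avoiding.

\subsection{Main results}
The following are Theorems 2.1--2.3 of \cite{PT18}, with explicit bounds added
to the last two.

\begin{theorem}\label{thm:free}
For every $\beta\ge0$, the limits
\[
 F(\beta):=\lim_{L\to\infty}\frac1L\log Z_{\beta,L}
 \qquad\text{and}\qquad
 F^{\NE}(\beta):=\lim_{L\to\infty}\frac1L\log Z^{\NE}_{\beta,L}
\]
exist, are finite and are equal.
\end{theorem}

The central result is the existence of the collapse transition.

\begin{theorem}\label{thm:collapse}
There is $\beta_c\in[\log2,\,8\log2]$ such that $F(\beta)>\beta$ for
$0\le\beta<\beta_c$ and $F(\beta)=\beta$ for $\beta\ge\beta_c$.
\end{theorem}

Without the prudent condition, the free energy never comes down to $\beta$.

\begin{theorem}\label{thm:isaw}
For every $\beta\ge0$,
\[
 \liminf_{L\to\infty}\frac1L\log Z^{\ISAW}_{\beta,L}
 \ \ge\ \beta+\frac16\log\big(1+e^{-8\beta}\big)\ >\ \beta .
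\]
\end{theorem}

\section{Discussion}\label{sec:disc}

\subsection{Background}
The closest work is \cite{PT18}. Its proof is outlined again in the survey
\cite{CNPT18}, and we know of no other. We borrow two of its ideas: a prudent
path crosses its bounding box only $O(\sqrt L)$ times, and long stretches can
be set aside and valued at $\beta$ per step. Theorem~\ref{thm:isaw} is
obtained, as it is there, by placing local defects in a filled rectangle.

Several other ingredients are known. Cutting at inflating steps underlies the
functional equations of Bousquet-M\'elou \cite{BM10}, who builds on work of
Pr\'ea and Duchi. The decomposition into excursions is due to Beffara, Friedli
and Velenik \cite{BFV10}. Concatenations of what we call arches were used at
$\beta=0$ by P\'etr\'elis, Sun and Torri \cite{PST17}. The identity
$2\min(a,b)=a+b-|a-b|$ is the basis of the random walk representation of the
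IPDSAW by Nguyen and P\'etr\'elis \cite{NP13}. Finally, bounding a path by a
small number of pieces from a supermultiplicative family goes back to
Hammersley and Welsh \cite{HW62}.

\subsection{Discussion of the proofs}
Two changes account for the simplification.

First, we compare each stretch with the whole side of the box that it faces,
rather than with a particular earlier stretch. The number of steps on that side
is determined by the past, and the discrepancies add up to at most $2(L-H)$.
This yields a Peierls-type bound for all prudent paths at once, with no
reduction to north-east paths and no random walk.

Second, we never glue a north-east path together. We cut a prudent path into
pieces and bound each piece separately. The threshold between long and short
stretches is chosen for each path by a pigeonhole argument, which makes the
energy lost at the cuts negligible. The resulting error in $\log Z_{\beta,L}$ is
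$O(L/\log L)$. This is cruder than the error in the proof of \cite{PT18}, but
it does not affect the theorems.

\subsection{Open problems}
We do not determine $\beta_c$, nor whether it is strictly larger than the
critical point of the IPDSAW. Both questions are raised in \cite{PT18}, along
with that of the scaling limit. Remark~\ref{rem:size} gives the order of the
diameter for $\beta>8\log2$, and it would be interesting to extend it to all
$\beta>\beta_c$.

\section{Decomposition of a prudent path into layers}\label{sec:layers}

The \emph{box} of a path is the smallest closed rectangle with sides parallel
to the axes that contains it. It may be a segment or a point. A step is
\emph{inflating} if it leaves the box of the part of the path that precedes
it. Let $w$ be prudent, of length $L\ge1$, and cut it just before each
inflating step. We call the resulting subpaths \emph{layers} and denote their
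number by $N$. For example,
\[
 \rt\ \big|\ \up\lf\ \big|\ \lf\dn\ \big|\ \dn\rt\rt\ \big|\ \rt\up
\]
is a prudent path with five layers.

Let $R_i$ be the box of the first $i$ layers, with $R_0=\{0\}$. The
\emph{direction} $d_i$ of layer $i$ is that of its inflating step. Let $I_i$
be the side of $R_{i-1}$ facing $d_i$, and let $J_i:=I_i+d_i$. Then $R_i$ is
obtained from $R_{i-1}$ by adding the \emph{strip} of width one between $I_i$
and $J_i$. In particular, no unit square lies in two strips.

\begin{lemma}\label{lem:layers}
\leavevmode
\begin{enumerate}
\item[(a)] Layer $i$ consists of its inflating step followed by a straight
\emph{stretch} of $\ell_i\ge0$ steps contained in $J_i$.
\item[(b)] If a step $e$ of layer $i$ touches an earlier step, then $e$
belongs to the stretch and the earlier step is $e-d_i$, which lies in $I_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry, take $d_i=\rt$. The inflating step ends on $J_i$. Every row of
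$R_i$ contains a site of $R_{i-1}$ that has already been visited, so prudence
forbids a $\lf$ step from $J_i$. A $\rt$ step from $J_i$ is inflating. Hence
the rest of the layer is vertical, and it is straight by self-avoidance. This
proves (a).

The two vertical translates of the inflating step are not contained in
$R_{i-1}$, so neither is an earlier step. A step $e$ of the stretch can touch
only $e-d_i$ and $e+d_i$, and the latter lies outside $R_i$. This proves (b).
\end{proof}

We always attribute a self-touching to the later of its two steps. By
Lemma~\ref{lem:layers}, an inflating step receives none and any other step
receives at most one. Therefore
\begin{equation}\label{eq:N}
 N\le L-H(w).
\end{equation}
In the opposite direction, let $n=\lceil\sqrt L\,\rceil$ and let $\sigma_L$
consist of the first $L$ steps of the periodic path
$\rt\up^n\rt\dn^n\rt\up^n\rt\dn^n\cdots$. It is prudent and has at most $n$
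horizontal steps. Each of its vertical steps outside the first stretch touches
an earlier one, so
\begin{equation}\label{eq:snake}
 H(\sigma_L)\ge L-2\lceil\sqrt L\,\rceil .
\end{equation}

\section{Proof of Theorem \ref{thm:collapse}}\label{sec:collapse}

The theorem rests on the following estimate.

\begin{proposition}\label{prop:peierls}
For $\beta_0:=8\log2$, we have
$\sum_{L\ge1}e^{-\beta_0L}Z_{\beta_0,L}\le5$.
\end{proposition}

\begin{proof}
Let $w$ be prudent, of length $L$. Let $p_i$ be the number of steps of the
first $i-1$ layers that lie in $I_i$. By Lemma~\ref{lem:layers}(b),
\[
 H(w)\le\sum_{i=1}^N\min(\ell_i,p_i).
\]
Each of the $\ell_i+p_i$ steps counted at index $i$ borders a unit square of
the $i$-th strip. A step borders only two unit squares, so it is counted for
at most two indices, and $\sum_i(\ell_i+p_i)\le2L$. Hence
\begin{equation}\label{eq:disc}
 \sum_{i=1}^N|\ell_i-p_i|
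 =\sum_{i=1}^N(\ell_i+p_i)-2\sum_{i=1}^N\min(\ell_i,p_i)
 \le 2\big(L-H(w)\big).
\end{equation}
Combining \eqref{eq:N} and \eqref{eq:disc}, we get
$L-H(w)\ge\frac12N+\frac14\sum_i|\ell_i-p_i|$, that is,
\begin{equation}\label{eq:weight}
 e^{-\beta_0(L-H(w))}\le\prod_{i=1}^N\frac1{16}\,4^{-|\ell_i-p_i|}.
\end{equation}

Now $p_i$ is determined by $d_i$ and the first $i-1$ layers. Given these
layers, layer $i$ is therefore determined by $d_i$ (four choices), the
orientation of its stretch (two choices) and the integer $\ell_i-p_i$. Summing
\eqref{eq:weight} over prudent paths of all lengths gives
\[
 \sum_{L\ge1}e^{-\beta_0L}Z_{\beta_0,L}
 \le\sum_{N\ge1}\Big(\frac8{16}\sum_{k\in\Z}4^{-|k|}\Big)^N
 =\sum_{N\ge1}\Big(\frac56\Big)^N=5. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:collapse}]
From Theorem~\ref{thm:free}, proved in the next section, we need only the
existence of $F$. Put $g(\beta):=F(\beta)-\beta$. Since $0\le H\le L$, the
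function $g$ is non-increasing and $1$-Lipschitz. It is non-negative by
\eqref{eq:snake}, and $g(\beta_0)=0$ by Proposition~\ref{prop:peierls}. Its
zero set is thus a half-line $[\beta_c,\infty)$ with $\beta_c\le\beta_0$.
Finally, the $2^L$ paths with steps in $\{\rt,\up\}$ are prudent, so
$F(\beta)\ge\log2$ for every $\beta$. Hence $\beta_c=F(\beta_c)\ge\log2$.
\end{proof}

\begin{remark}\label{rem:size}
The number $N$ is the width plus the height of the box of $w$. Let
$\beta>\beta_0$, and give each prudent $L$-step path the probability
$e^{\beta H(w)}/Z_{\beta,L}$. By \eqref{eq:N}, \eqref{eq:snake} and
Proposition~\ref{prop:peierls}, the event $\{N\ge k\}$ has probability at most
$5\exp\big(2\beta\lceil\sqrt L\,\rceil-(\beta-\beta_0)k\big)$. The polymer
therefore has diameter $O(\sqrt L)$ with probability tending to one.
\end{remark}

\section{Proof of Theorem \ref{thm:free}}\label{sec:free}

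Fix $\beta\ge0$. In Step 1 we define a finite constant $f$ such that
\begin{equation}\label{eq:lower}
 \liminf_{L\to\infty}\frac1L\log Z^{\NE}_{\beta,L}\ge f .
\end{equation}
In Steps 2--4 we show that
\begin{equation}\label{eq:upper}
 Z_{\beta,L}\le e^{fL+O(L/\log L)} .
\end{equation}
Since $Z^{\NE}_{\beta,L}\le Z_{\beta,L}$, both limits then exist and equal
$f$.

\subsection*{Step 1. Two families closed under concatenation}
Let $\cA$ be the set of self-avoiding paths that start with $\rt$ and have no
$\lf$ step. They are prudent and consist of one block, so they are north-east.
A \emph{horizontal arch} is a path of $\cA$ that ends at height $0$ and never
goes higher. A \emph{vertical arch} is the reflection of a horizontal arch in
the diagonal. Let $\cB$ be the set of all concatenations of arches.

The paths of $\cB$ are north-east as well. Indeed, by induction, each arch
starts at the top right corner of the box of the preceding arches, and none of
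its steps points towards that box. So the path is prudent. To find its blocks,
look at the subsequence of its $\lf$ and $\dn$ steps, and cut the path before
each term that differs from the previous term. This gives blocks of
alternating types with the required first steps. A cut before a $\lf$ occurs
at the first $\lf$ of a vertical arch. Up to that point the arch consists of
one or more $\up$ steps, so the block ends strictly above all earlier sites.
Cuts before a $\dn$ are symmetric, and the exit conditions
hold.\footnote{In \cite{PT18} blocks are also asked to have at least four
steps. This is automatic here for every block but the last. For the last one
it is achieved by appending $\rt^4$, which does not affect \eqref{eq:lower}.}

Let $A_t$ and $B_t$ be the sums of $e^{\beta H}$ over the $t$-step paths of
$\cA$ and of $\cB$. They lie in $[1,(4e^\beta)^t]$. Both families are closed
under concatenation, which destroys no self-touching. Hence
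$A_{s+t}\ge A_sA_t$ and $B_{s+t}\ge B_sB_t$. By Fekete's lemma, each of the
sequences $\frac1t\log A_t$ and $\frac1t\log B_t$ converges to its supremum.
Let $f$ be the larger of the two limits. Then \eqref{eq:lower} holds. Moreover
$f\ge\beta$ by \eqref{eq:snake}, because $\sigma_L\in\cA$. Thus
\begin{equation}\label{eq:three}
 \max\{A_t,\,B_t,\,e^{\beta t}\}\le e^{ft}\qquad\text{for all } t\ge1 .
\end{equation}

\subsection*{Step 2. Excursions}
Let $w$ be prudent, of length $L$. An \emph{excursion} is a maximal run of
consecutive layers with the same direction. By Lemma~\ref{lem:layers}(a), any
run of consecutive layers inside an excursion belongs to $\cA$ up to a
rotation.

Let $D_1,\dots,D_r$ be the directions of the successive excursions. Layer $i$
ends on $J_i$, and a step from there in direction $-d_i$ is not inflating.
Hence $D_{j+1}$ is perpendicular to $D_j$. For $1<j<r$, excursion $j$ starts
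on the side of the current box facing $D_{j-1}$. It ends on the side facing
$D_{j+1}$, since the next step is inflating. In between, the two sides facing
$\pm D_{j-1}$ are lengthened but not displaced. There are two cases.
\begin{itemize}
\item If $D_{j+1}=D_{j-1}$, call the excursion \emph{returning}. The lattice
symmetry that sends $(D_j,D_{j-1})$ to $(\rt,\up)$ turns it into a horizontal
arch. Along a run of consecutive returning excursions the same two directions
alternate, so a single symmetry maps the whole run into $\cB$.
\item If $D_{j+1}=-D_{j-1}$, call the excursion \emph{crossing}. It joins two
opposite sides of the box, which each of the excursions $j-1,j-3,\dots$ has
pushed further apart. Its length is therefore at least $(j-1)/2$.
\end{itemize}
If there are $c$ crossing excursions, then $L\ge(1+\dots+c)/2\ge c^2/4$. So
$c\le2\sqrt L$.

\subsection*{Step 3. Cutting the path}
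From now on $L$ is large, and all estimates are uniform in $w$. Let $n(k)$ be
the number of layers with more than $k$ steps. We have
\[
 \sum_{k\ge1}n(k)\le L
 \qquad\text{and}\qquad
 \sum_{L^{1/4}\le k\le L^{1/3}}\frac1k\ge\frac{\log L}{13}.
\]
Hence there is an integer $K=K(w)\in[L^{1/4},L^{1/3}]$ with
$K\,n(K)\le13L/\log L$.

Call a layer \emph{long} if it has more than $K$ steps. Call an excursion
\emph{special} if it is the first, is the last, is crossing, or contains a long
layer. Cut $w$ at both ends of every special excursion and of every long
layer. This produces pieces $\pi_1,\dots,\pi_m$ with
$m\le4\sqrt L+4n(K)+3$. By the choice of $K$,
\begin{equation}\label{eq:m}
 Km=O(L/\log L),\qquad\text{and hence}\qquad m\le L^{3/4}.
\end{equation}
By Step 2, each piece $\pi$ is of one of two kinds.
\begin{enumerate}
\item[(i)] It is a long layer. We then set $H^*(\pi):=|\pi|$.
\item[(ii)] It contains no long layer and belongs to $\cA\cup\cB$ up to a
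lattice symmetry. We then set $H^*(\pi):=H(\pi)$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:energy}
 H(w)\le\sum_{a=1}^mH^*(\pi_a)+4Km .
\end{equation}
Recall that each step receives at most one self-touching. A piece of kind (i)
thus receives at most $|\pi|$. A piece of kind (ii) receives its own $H(\pi)$
self-touchings, plus those with earlier pieces. Suppose that layer $i$ of $w$
lies in $\pi$ and touches an earlier piece. By Lemma~\ref{lem:layers}(b), the
side $I_i$ meets the box of the earlier pieces. So layer $i$ is the first layer
of $\pi$ with direction $d_i$, since a previous one would have pushed that side
away. There are at most four such layers in $\pi$, and each has at most $K$
steps. This proves \eqref{eq:energy}.

\subsection*{Step 4. Summation}
There are at most $8$ possible layers with $t$ steps, and there are $8$
lattice symmetries. By \eqref{eq:three}, the sum of $e^{\beta H^*(\pi)}$ over
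all possible pieces of length $t$, of both kinds, is at most
\[
 8e^{\beta t}+8A_t+8B_t\le24\,e^{ft}.
\]
A path is determined by its sequence of pieces, and the lengths of $m$ pieces
can be chosen in at most $L^m$ ways. With \eqref{eq:m} and \eqref{eq:energy},
we obtain
\[
 Z_{\beta,L}\le e^{O(L/\log L)}\sum_{m\le L^{3/4}}(24L)^m\,e^{fL}
 \le e^{fL+O(L/\log L)} .
\]
This is \eqref{eq:upper}, and the theorem is proved. \qed

\section{Proof of Theorem \ref{thm:isaw}}\label{sec:isaw}

Fix $n\ge1$ and a set $T\subseteq\{1,3,\dots,2n-1\}$ of rows of the rectangle
$\{0,1,2\}\times\{0,\dots,2n\}$. The other rows form intervals. Starting from
$(0,0)$ and working upwards, fill each interval of $k+1$ rows with
$\up^k\rt\dn^k\rt\up^k$, and pass through each row of $T$ with $\up\lf\lf\up$.
This path visits every site of the rectangle once and ends at $(2,2n)$. It
uses all the vertical edges of the rectangle except $4|T|$ of them.

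Place $n$ such paths side by side, built from sets $T_1,\dots,T_n$. Turn every
second one upside down, and join them by $\rt$ steps. We obtain a self-avoiding
path of length $L_n:=3n(2n+1)-1$, and different choices of the sets give
different paths. The large rectangle contains $2n(3n-1)$ touching pairs of
vertical edges, and each unused edge belongs to at most two of them. Hence
\[
 H\ge2n(3n-1)-8\sum_{a=1}^n|T_a| .
\]
For $L_n\le L<L_{n+1}$, complete the path with $\rt$ steps. Summing over the
sets $T_a$ gives
\[
 Z^{\ISAW}_{\beta,L}\ge e^{2\beta n(3n-1)}\big(1+e^{-8\beta}\big)^{n^2}.
\]
Since $L/n^2\to6$, the theorem follows. \qed

\end{document}
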